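# Covariance equivalence of cyclic linear causal models: beyond imsets and Givens rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson and Semnani proved that directed graphs with the same characteristic imset are covariance equivalent. We prove equivalence under a strictly weaker hypothesis. Our criterion also strictly extends the rotation criterion of Ghassami, Yang, Kiyavash and Zhang, which was published as necessary and sufficient; we refute its necessity on four vertices. We give a polynomial-time invariant that decides equivalence with an arbitrary graph whenever one of the two graphs has an instrument on every directed cycle, and in particular whenever one is acyclic. Finally, we show that covariance equivalence is hard for the universal theory of the reals. Hence no polynomial-time invariant is complete in general unless P = NP.

## 1. Introduction

Graphs are directed and loopless, with vertex set $[n]$. Cycles, including 2-cycles, are allowed. The *family* of a vertex $j$ is $F_j=\{j\}\cup\operatorname{pa}(j)$.

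The precision matrices of the linear structural equation model on $G$ are the matrices $QQ^\top$, where $Q$ is invertible, has nonzero diagonal, and has its $j$th column supported on $F_j$ [4, 5]. Two graphs are *covariance equivalent*, written $G\equiv H$, if their sets of precision matrices have the same Euclidean closure.

For $B\subseteq[n]$ and nonempty $S\subseteq[n]$, put
$$c_G^B(S)=\#\{b\in B: b\in S\subseteq F_b\}.$$
The *characteristic imset* of $G$ is $c_G=c_G^{[n]}$.

### Previous results

Two acyclic graphs are covariance equivalent exactly when their characteristic imsets agree (Studený, Hemmecke and Lindner [10]). For graphs without 2-cycles, Améndola et al. [1] gave a sufficient condition in terms of skeletons and collider triples. Johnson and Semnani [5, Theorem 4.1] proved for all graphs that
$$c_G=c_H\ \Longrightarrow\ G\equiv H.$$

The most general earlier criterion is that of Ghassami, Yang, Kiyavash and Zhang [4, Theorem 1]. It uses three operations on the list of families: reordering the list, replacing $(S,S)$ by $(S,S\setminus x)$, and replacing $(S,S\setminus x)$ by $(S,S\setminus y)$, where $x,y\in S$. Their *rotation criterion* asks that each graph's list can be transformed into a list contained, term by term, in the other graph's list. They test it by depth-first search. They state that it is necessary and sufficient for equality of the sets of precision matrices, and [5] quotes it as a characterization of covariance equivalence.

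### New results

In Section 3 we attach to every multiset $\mathcal F$ of sets a collection of sets $R(\mathcal F)$, its *rotation invariant*. Write $R_G^B$ for the invariant of $(F_b)_{b\in B}$, and $R_G=R_G^{[n]}$.

**Proposition 1.**

1. The invariant $R(\mathcal F)$ has a canonical encoding computable in polynomial time.
2. If $c_G^B=c_H^B$, then $R_G^B=R_H^B$.
3. If $G$ and $H$ satisfy the rotation criterion, then $R_G=R_H$.

Call $B$ *saturated* in $G$ if $c_G^B(S)>0$ for every set $S$ that meets $B$ and is contained in some $F_b$ with $b\in B$. Our first theorem says that on saturated sets only the support of the imset matters.

**Theorem A.** Let $[n]=B_0\sqcup B_1\sqcup\dots\sqcup B_k$, where $k\ge0$ and $B_0$ may be empty. Suppose that

- $R_G^{B_0}=R_H^{B_0}$, and
- for each $i\ge1$, the set $B_i$ is saturated in both graphs, and $c_G^{B_i}$ and $c_H^{B_i}$ have the same support.

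Then $G\equiv H$.

By Proposition 1, the case $k=0$ contains the theorem of [5] and the sufficiency part of [4]. Theorem A is strictly stronger than both. Example 4 gives two graphs to which it applies that have different imsets and fail the rotation criterion. **In particular, the necessity part of [4, Theorem 1] is false.**

A converse does hold for large classes of graphs. An *instrument* for $j$ is a vertex with no parents whose only child is $j$.

**Theorem B.** Suppose that $G$ satisfies one of the following conditions:

1. Every directed cycle of $G$ contains a vertex that has an instrument. This includes all acyclic graphs.
2. $F_i\not\subseteq F_j$ for all $i\ne j$. This includes all but an exponentially small fraction of graphs on $[n]$.

Then, for **every** graph $H$ on $[n]$, we have $G\equiv H$ if and only if $R_G=R_H$.

The last theorem limits all efficient criteria. Recall that $\exists\mathbb R$ is the class of problems reducible in polynomial time to the existential theory of the reals, and $\forall\mathbb R\supseteq\mathrm{coNP}$ is the class of their complements.

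**Theorem C.** Deciding whether $G\equiv H$ is $\forall\mathbb R$-hard, even when $G$ and $H$ differ by one edge.

Thus no polynomial-time computable invariant characterizes covariance equivalence unless P = NP. Unless NP = coNP, there is also no characterization by polynomially many efficiently checkable moves. Hardness for $\forall\mathbb R$ was previously known for a different question about linear causal models, numerical parameter identification [2].

## 2. Systems and their cones

A *system* is a finite multiset $\mathcal F$ of subsets of a finite set $V$. Empty members are allowed. We write $+$ for the sum of multisets, and $\mathcal F_{>s}$, $\mathcal F_{\ge s}$ for the subsystems of members of the indicated sizes. Let $\mathbb R^F\subseteq\mathbb R^V$ be the space of vectors supported on $F$. Following the parametrization of Drton and Yu [3], set
$$\mathcal K(\mathcal F)=\Big\{\sum_{F\in\mathcal F}q_Fq_F^\top: q_F\in\mathbb R^F\Big\}.$$

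This cone is closed, because the trace of the sum is $\sum\|q_F\|^2$. It follows that $G\equiv H$ exactly when the systems of families of $G$ and $H$ have the same cone. Also $\mathcal K(\mathcal F+\mathcal F')=\mathcal K(\mathcal F)+\mathcal K(\mathcal F')$.

The range of $\sum q_Fq_F^\top$ is the span of the $q_F$. In particular, a nonzero matrix $vv^\top$ lies in $\mathcal K(\mathcal F)$ exactly when some member contains the support of $v$.

Given $q,v\in\mathbb R^S$ and $x\in S$, a Givens rotation of the pair produces $q',v'\in\mathbb R^S$ with
$$q'q'^\top+v'v'^\top=qq^\top+vv^\top,\qquad v'(x)=0,\qquad q'(x)^2=q(x)^2+v(x)^2. \tag{1}$$
Let $\sim$ be the equivalence relation on systems generated by
$$\mathcal E+S+S\ \sim\ \mathcal E+S+(S\setminus x),\qquad x\in S. \tag{2}$$
This is the relation generated by the operations of [4]. It is preserved by adding members to both sides. By (1), related systems have the same cone.

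## 3. The rotation invariant

Fix a system $\mathcal F$ on $n$ elements, and put $R_{n+1}=\emptyset$. For $s=n,\dots,1$, make the following definitions.

Two $s$-sets are *adjacent* if their union belongs to $R_{s+1}$. The connected components are the *$s$-classes*. Each will receive a weight $w\ge0$. A class is *occupied* if its weight is positive, and $R_s$ is the union of the occupied $s$-classes.

The *shadow* of an occupied $(s+1)$-class $\kappa'$ is the collection of $s$-subsets of its sets. The $s$-subsets of one such set are pairwise adjacent, and adjacent $(s+1)$-sets share an $s$-subset. Hence the shadow lies in a single $s$-class, denoted $\partial\kappa'$.

Let $f(\kappa)$ count the members of $\mathcal F$ in the class $\kappa$, and define
$$w(\kappa)=f(\kappa)+\sum_{\kappa'\text{ occupied},\ \partial\kappa'=\kappa}\big(w(\kappa')-1\big).$$
Thus each occupied class keeps one unit of weight and passes the rest down. Finally, let $R(\mathcal F)=\bigcup_sR_s$.

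Note that $R_s$ contains every member of size $s$ and depends only on $\mathcal F_{\ge s}$.

**Lemma 2.**

1. Systems with the same number of members satisfy $\mathcal F\sim\mathcal F'$ if and only if $R(\mathcal F)=R(\mathcal F')$.
2. If $x\in S\in R(\mathcal F)$, then $\mathcal F+S\sim\mathcal F+(S\setminus x)$.
3. If $\mathcal F+Z\sim\mathcal F+T$, and $Y\subseteq Z$ has $|Y|\ge|T|$, then $\mathcal F+Y\sim\mathcal F+T$.

*Proof.* Compare the two sides of (2). At levels at least $|S|$, their classes and weights agree, except that the class $\kappa$ of $S$ has one more unit on the left. This class is occupied on both sides. The extra unit passed to $\partial\kappa$ on the left is matched by the member $S\setminus x$ on the right. Hence all lower weights agree, and $R$ is invariant under $\sim$.

Now let $\mathcal N$ consist of an arbitrary representative of each occupied class. We claim that
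$$\mathcal N_{>s}+T\sim\mathcal N_{>s}+T'\quad\text{whenever $T,T'$ lie in the same $s$-class.} \tag{3}$$
Use downward induction on $s$. We may assume that $T,T'$ are adjacent, so $S=T\cup T'\in R_{s+1}$. By induction we can replace the representative of the class of $S$ by $S$. Apply $S+T\sim S+S\sim S+T'$, and undo the replacement. This proves (3).

Suppose next that $\mathcal F\sim\mathcal N_{>s}+\mathcal Y$, where the members of $\mathcal Y$ have size at most $s$. This holds for $s=n$. In the latter system, every occupied class above level $s$ has weight one. The occupied $s$-classes are therefore exactly those containing a member of $\mathcal Y$. Move these members to their representatives by (3), and shrink duplicates by (2). This gives the same statement for $s-1$.

Thus $\mathcal F$ is related to $\mathcal N$ together with some empty sets. This proves part 1. For part 2, choose $\mathcal N$ to contain $S$ and apply (2).

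For part 3, it suffices to treat $Y=Z\setminus x$ with $x\in Z$. We have $Z\in R(\mathcal F+Z)=R(\mathcal F+T)$. Since $|Z|>|T|$, this gives $Z\in R(\mathcal F)$, and part 2 applies. ∎

*Proof of Proposition 1.* (1) Store each occupied $s$-class in the form $\bigcup_{F\in\mathcal J}\binom Fs$ for a subsystem $\mathcal J$. At level $s$, start with the shadows of the occupied $(s+1)$-classes and the individual members of size $s$. These collections all have the required form, and every adjacency lies within one shadow. Merging overlapping collections therefore finds all classes that can have positive weight.

Two collections overlap exactly when some pair of their defining members satisfies $|F\cap F'|\ge s$. So these classes and their weights are computable in polynomial time. Output the lexicographically first set of each occupied class. This output depends only on $R$, and it determines $R$ by the proof of Lemma 2.

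(2) As in [5, 10], consider the standard imset $u=\sum_{b\in B}(\delta_{F_b}-\delta_{F_b\setminus b})$, where $\delta_S$ is the indicator of the single set $S$. Since $c_G^B(S)=\sum_{T\supseteq S}u(T)$, the vector $c_G^B$ determines $u$ on nonempty sets. If $F_b\in\kappa'$ and $|F_b|\ge2$, then $\kappa'$ is occupied and $F_b\setminus b\in\partial\kappa'$. Hence
$$f(\kappa)=\sum_{S\in\kappa}u(S)+\sum_{\kappa'\text{ occupied},\ \partial\kappa'=\kappa}f(\kappa').$$
By downward induction, $u$ determines the classes, the counts $f$ and the weights $w$.

(3) Enlarge one member by one element, passing from $\mathcal E+(S\setminus x)$ to $\mathcal E+S$. If $S\in R(\mathcal E)$, then $R$ is unchanged by Lemma 2. Otherwise $R_{|S|}$ grows and the higher levels are unchanged, so $(|R_n|,\dots,|R_1|)$ increases lexicographically.

The rotation criterion gives a sequence of moves (2) and enlargements leading from the families of $G$ to those of $H$ and back. No step in this closed sequence can change $R$. ∎

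## 4. Saturated sets and the proof of Theorem A

To go beyond finite sequences of the moves (2), we maximize over all factorizations of a matrix.

**Lemma 3.** Let $B$ be saturated in $G$. Let $q_b\in\mathbb R^{F_b}$ for $b\in B$, and let $v\in\bigcup_{b\in B}\mathbb R^{F_b}$. Then there are $q_b'\in\mathbb R^{F_b}$ and a vector $v'$ vanishing on $B$ such that
$$\sum_{b\in B}q_b'q_b'^\top+v'v'^\top=\sum_{b\in B}q_bq_b^\top+vv^\top,\qquad |q_b'(b)|\ge|q_b(b)|\quad(b\in B).$$

*Proof.* Consider all tuples satisfying the displayed conditions with $q_b'\in\mathbb R^{F_b}$ and $v'\in\bigcup_{b\in B}\mathbb R^{F_b}$. They form a nonempty compact set. Choose one that maximizes $\sum_bq_b'(b)^2$.

Suppose the support $S$ of $v'$ meets $B$. Saturation gives $b\in B$ with $b\in S\subseteq F_b$. Applying (1) to $q_b',v'\in\mathbb R^{F_b}$ at the coordinate $b$ gives an admissible tuple with a larger value, a contradiction. ∎

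For a chordless cycle, the fact that additional singleton columns can be absorbed was shown by Drton and Yu [3, Section 5], by solving the defining equations.

*Proof of Theorem A.* It suffices to show that, for each $i$, the families indexed by $B_i$ generate the same cone in both graphs. For $i=0$ this follows from Lemma 2.

Let $B=B_i$ with $i\ge1$, and call the two cones $\mathcal K_G$ and $\mathcal K_H$. Take $K\in\mathcal K_H$ with generic parameters. Then $K$ has rank $|B|$ and its principal block $K_{BB}$ is invertible.

Each $H$-family indexed by $B$ lies in the common support, so it is contained in a $G$-family indexed by $B$. Start with all $q_b=0$, and apply Lemma 3 to the rank-one terms of $K$ one at a time. We obtain
$$K=K'+D,\qquad K'\in\mathcal K_G,\qquad D\succeq0,$$
where the rows of $D$ indexed by $B$ vanish.

The range of $D$ lies in that of $K$. Projection onto the coordinates in $B$ is injective on the range of $K$, so $D=0$. Taking closures gives $\mathcal K_H\subseteq\mathcal K_G$, and symmetry gives equality. ∎

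For a given partition, the hypotheses of Theorem A can be checked in polynomial time. For each $b\in B$, start with $S=F_b$ and repeatedly delete any $a\in S\cap B$ with $S\subseteq F_a$. If $B$ is saturated, this removes all of $F_b\cap B$. Conversely, if it does, then for any subset of $F_b$ meeting $B$, the first of its elements to be deleted witnesses positivity of $c_G^B$. For a set saturated in both graphs, equality of supports just means equality of the maximal families indexed by that set.

**Example 4.** Let $H$ consist of the cycle $1\to2\to3\to1$ and the edges $4\to1$, $4\to2$, $4\to3$. Let $G$ have the additional edge $1\to4$. The families are
$$G:\ 134,\ 124,\ 234,\ 14,\qquad\qquad H:\ 134,\ 124,\ 234,\ 4.$$
Both imsets are supported on exactly the nonempty sets that do not contain $123$. Thus $[4]$ is saturated in both graphs, and $G\equiv H$ by Theorem A. However, $c_G(14)=2$ and $c_H(14)=1$.

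The rotation criterion also fails. Starting from three distinct triples and one pair, its operations can only reorder the list or replace the pair by another pair. The total size stays $11$, whereas the total size for $H$ is $10$.

The definition of equivalence in [4] does not take closures, but here the sets of precision matrices are themselves equal. Take an admissible factor $Q$ for $G$. Apply Lemma 3 to the saturated set $\{1,2,3\}$, with $v$ the fourth column. The first three diagonal entries remain nonzero. The fourth column becomes a multiple of $e_4$, which is nonzero because $QQ^\top$ is invertible. The new factor is therefore admissible for $H$. The opposite inclusion holds because $H$ is a subgraph of $G$.

## 5. Proof of Theorem B

The "if" direction follows from Theorem A.

For the "only if" direction in case 2, recall that the rank-one matrices in the cone determine the maximal families. Here there are $n$ of them, so any equivalent graph has the same system of families. In a uniformly random graph, $\Pr(F_i\subseteq F_j)\le(3/4)^{n-2}$ for $i\ne j$. So condition 2 fails with probability at most $n^2(3/4)^{n-2}$.

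For case 1, call a system *triangular* if its members can be ordered so that each has an element lying in no earlier member. Under condition 1, the families of size at least two form a triangular system. Indeed, the vertices without instruments induce an acyclic graph, so we can list their families first, in topological order. Each remaining family contains an instrument, which lies in no other family of size at least two.

Call a system *$s$-wide* if every nonempty subsystem $\mathcal J$ satisfies
$$\Big|\bigcup\mathcal J\Big|\ge|\mathcal J|+s-1.$$
The families of any graph form a 1-wide system. Case 1 therefore follows from Lemma 2 and the next result.

**Proposition 5.** Let $\mathcal F$ be 1-wide, with $\mathcal F_{\ge2}$ triangular. If $|\mathcal F'|=|\mathcal F|$ and $\mathcal K(\mathcal F')=\mathcal K(\mathcal F)$, then $\mathcal F'\sim\mathcal F$.

We need some preparation. A triangular system whose members have size at least $s$ is $s$-wide. If $\mathcal X$ is $(s+1)$-wide and $|Z|\ge s$, then $\mathcal X+Z$ is $s$-wide.

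**Lemma 6.** Let $\mathcal E$ be $s$-wide, with $s\ge1$. Generic vectors $q_E\in\mathbb R^E$, $E\in\mathcal E$, are independent, and their span contains no nonzero vector with support of size less than $s$. Consequently, $\mathcal K(\mathcal E)\subseteq\mathcal K(\mathcal E')$ implies
$$\mathcal K(\mathcal E)\subseteq\mathcal K(\mathcal E'_{\ge s})\qquad\text{and}\qquad|\mathcal E'_{\ge s}|\ge|\mathcal E|.$$

*Proof.* By Hall's marriage theorem, the generic vectors remain independent after any $s-1$ coordinates are deleted. This proves the first assertion. Every vector in a representation of $\sum q_Eq_E^\top$ lies in their span, so members of size less than $s$ contribute zero. Take closures for the inclusion, and compare ranks for the inequality. ∎

For a set $\mathcal K$ of positive semidefinite matrices, define its set of Schur complements at $h$ by
$$\mathcal K/h=\{K-Ke_he_h^\top K/K_{hh}:K\in\mathcal K,\ K_{hh}>0\}.$$
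If $h\in Z\subseteq X$ and no member of $\mathcal E$ contains $h$, then
$$\mathcal K(\mathcal E+X)/h=\mathcal K(\mathcal E),\qquad \mathcal K(\mathcal E+X+Z)/h=\mathcal K\big(\mathcal E+(X\setminus h)\big). \tag{4}$$
In the first identity, the Schur complement removes exactly $q_Xq_X^\top$. The second follows from the first and the inclusions
$$\mathcal K\big((X\setminus h)+\{h\}\big)\subseteq\mathcal K(X+Z)\subseteq\mathcal K\big((X\setminus h)+X\big).$$

**Lemma 7.** Let $\mathcal X+\mathcal T$ be triangular, where the members of $\mathcal T$ have size $s\ge1$ and those of $\mathcal X$ have size greater than $s$. Suppose that $|Z|\ge s$ and
$$\mathcal K(\mathcal X+Z)\subseteq\mathcal K(\mathcal X+\mathcal T).$$
Then $\mathcal X+Z\sim\mathcal X+T$ for some $T\in\mathcal T$.

*Proof.* Induct on $|\mathcal X+\mathcal T|$, which is positive because $Z\ne\emptyset$. Let $X$ be the last member in a triangular order, and let $h\in X$ lie in no other member. If $h\in Z$, then considering a rank-one matrix with support $Z$ shows that $Z\subseteq X$.

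Suppose first that $X\in\mathcal T$. If $h\in Z$, then $Z=X$ and we are done. Otherwise row $h$ vanishes throughout $\mathcal K(\mathcal X+Z)$, so the inclusion persists when $X$ is replaced by $X\setminus h$. Since $\mathcal X+Z$ is $s$-wide, Lemma 6 allows us to delete this member. Induction then applies.

Suppose instead that $\mathcal X=\mathcal X'+X$. If $h\notin Z$, then (4) gives $\mathcal K(\mathcal X'+Z)\subseteq\mathcal K(\mathcal X'+\mathcal T)$. Apply induction and add $X$ to both sides.

If $h\in Z$, then (4) gives $\mathcal K(\mathcal X'+(X\setminus h))\subseteq\mathcal K(\mathcal X'+\mathcal T)$. By (2) and induction, some $T\in\mathcal T$ satisfies
$$\mathcal X+X\sim\mathcal X+(X\setminus h)\sim\mathcal X+T.$$
Since $Z\subseteq X$, Lemma 2(3) finishes the proof. ∎

*Proof of Proposition 5.* We induct on $|\mathcal F|$. The empty case is trivial.

**Members of size at least two.** Let $s\ge2$, let $\mathcal X=\mathcal F_{>s}$, and let $\mathcal T$ consist of the members of $\mathcal F$ of size $s$. Suppose that $\mathcal F'\sim\mathcal X+\mathcal Y$, where the members of $\mathcal Y$ have size at most $s$. This holds for large $s$.

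For each $Y\in\mathcal Y$ of size $s$, Lemma 6 gives $\mathcal K(\mathcal X+Y)\subseteq\mathcal K(\mathcal X+\mathcal T)$. By Lemma 7, we may replace $Y$ by a member of $\mathcal T$. After shrinking duplicates by (2), the members of $\mathcal Y$ of size $s$ are distinct members of $\mathcal T$.

The system $\mathcal X+\mathcal T$ is $s$-wide, so the inequality in Lemma 6 shows that all members of $\mathcal T$ occur. This establishes our supposition for $s-1$.

**Singletons.** We now have $\mathcal F=\mathcal X+\mathcal S$ and $\mathcal F'\sim\mathcal X+\mathcal S'$, where $\mathcal X=\mathcal F_{\ge2}$ and the other members have size at most one. The common cone contains a matrix of rank $|\mathcal F|$. Hence generic vectors are independent in both systems, and neither has an empty member.

Let $L$ be the span of generic vectors $q_X$, $X\in\mathcal X$, and let $\bar e_a$ be the image of $e_a$ modulo $L$. The images corresponding to $\mathcal S$ are independent, as are those corresponding to $\mathcal S'$.

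Fix $\{u\}\in\mathcal S'$. For $\tau\ne0$, the matrix $\sum q_Xq_X^\top+\tau^2e_ue_u^\top$ has rank $|\mathcal X|+1$ and range $L+\mathbb Re_u$. Its representation by $\mathcal X+\mathcal S$ must use a singleton, and it can use $\{d\}$ only if $\bar e_d$ is parallel to $\bar e_u$. There is thus exactly one such $d$. It is determined by generic ranks, so it does not depend on the generic vectors. Taking closures, and repeating the argument with the two systems exchanged, gives
$$\mathcal K(\mathcal X+\{u\})=\mathcal K(\mathcal X+\{d\}). \tag{5}$$

We claim that $\mathcal X+\{u\}\sim\mathcal X+\{d\}$. Assume $u\ne d$. Then $\mathcal X$ is nonempty, so write $\mathcal X=\mathcal X'+X$, with $h\in X$ in no member of $\mathcal X'$. By the symmetry of (5), assume $h\ne d$. The system $\mathcal X'+\{d\}$ satisfies the hypotheses of the proposition and has fewer members than $\mathcal F$.

If $h\ne u$, then (4), (5) and induction give $\mathcal X'+\{u\}\sim\mathcal X'+\{d\}$, which proves the claim. If $h=u$, they give $\mathcal X'+(X\setminus h)\sim\mathcal X'+\{d\}$. Then $\mathcal X+X\sim\mathcal X+\{d\}$, and Lemma 2(3) proves the claim.

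We can therefore replace every member of $\mathcal S'$ by a member of $\mathcal S$. The replacements are distinct, since the cone contains a matrix of rank $|\mathcal F|$. Hence $\mathcal F'\sim\mathcal F$. ∎

## 6. Proof of Theorem C

We reduce stretchability of pseudolines to a problem about quadratic forms, then to equality of cones of systems, and finally to equivalence of graphs. Throughout, PSD means positive semidefinite, and matrices carry the trace inner product.

### 6.1. A hard problem about quadratic forms

A *pattern* consists of a set $U$ with $|U|\ge5$, a collection $\Gamma$ of subsets that includes a 3-set, and subsets $C_1,\dots,C_k$ with $k\ge1$. A *solution* is a symmetric $U\times U$ matrix $\Sigma$ such that
$$\operatorname{rank}\Sigma\le4,\qquad\Sigma_{FF}\succ0\quad(F\in\Gamma),\qquad\Sigma_{C_iC_i}\not\succeq0\quad(1\le i\le k).$$
Every solution has exactly three positive eigenvalues and one negative eigenvalue.

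**Lemma 8.** Deciding whether a pattern has a solution is $\exists\mathbb R$-hard.

*Proof.* Stretchability of simple pseudoline arrangements is $\exists\mathbb R$-hard, by Mnëv [8] and Shor [9]. We use its sign-vector form, as in [6, 7]. The input is a matrix of signs $\varepsilon_{p\ell}$ in which each column $\ell$ contains both signs. The question is whether there are points $z_p\in\mathbb R^2$ and oriented lines indexed by $\ell$, with $z_p$ strictly on side $\varepsilon_{p\ell}$ of line $\ell$. (The rows are the sign vectors of the cells. A simple arrangement has the maximum possible number of cells, so any such lines have exactly these cells.)

We first recall the Lorentzian description of circles. Give $\mathbb R^4$ the form $\langle v,v\rangle=v_1^2+v_2^2+v_3^2-v_4^2$. The null vectors $y$ with $y_4=1$ form a sphere. A vector $v$ with $\langle v,v\rangle>0$ defines the circle $\langle v,y\rangle=0$ on it, and every circle arises in this way.

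Two circles *cross*, meaning that they meet in exactly two points, if and only if their vectors have a positive definite Gram matrix. They are disjoint if and only if that Gram matrix is not PSD.

Suppose two circles cross at $y,y'$. The orthogonal complement of their vectors is spanned by $y,y'$, and $\langle y,y'\rangle<0$. For a third circle with vector $v$, the Schur complement in the $3\times3$ Gram matrix is
$$\frac{2\langle v,y\rangle\langle v,y'\rangle}{\langle y,y'\rangle}.$$
So this Gram matrix is positive definite exactly when the third circle strictly separates $y$ from $y'$. It is not PSD exactly when both points lie strictly on the same side.

Following McDiarmid and Müller [7], we represent each line by two disjoint discs. Let $U$ consist of symbols $o,g$, two symbols $\ell^+,\ell^-$ for each column, and two symbols $a_p,a_p'$ for each row. The members of $\Gamma$ are all the sets
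$$\{g,\ell^\pm\},\qquad\{a_p,a_p',o\},\qquad\{a_p,a_p',\ell^{\varepsilon_{p\ell}}\}.$$
The sets $C_i$ are
$$\{o,g\},\qquad\{o,\ell^\pm\},\qquad\{\ell^+,\ell^-\},\qquad\{a_p,a_p',\ell^{-\varepsilon_{p\ell}}\}.$$

Suppose the points and lines exist. Identify the sphere with $\mathbb R^2\cup\{\infty\}$, and let $g$ be a circle enclosing all the $z_p$. In each open half-plane of line $\ell$, choose a circle $\ell^\pm$ that encloses all the points on that side and has larger radius than $g$. The discs of $g$ and $\ell^\pm$ overlap and neither contains the other, so these circles cross. Let $o$ enclose all the circles chosen so far. Let $a_p,a_p'$ be distinct lines through $z_p$, which cross at $z_p$ and $\infty$. The Gram matrix of the corresponding vectors is a solution.

Conversely, a solution is the Gram matrix of vectors in Lorentz space. Every symbol lies in a member of $\Gamma$, so every vector defines a circle. The union of $g$ and the circles $\ell^\pm$ is connected and misses $o$. Hence one of the two open discs bounded by $o$, say $O$, misses this union. Project stereographically from a point of $O$. Then $O$ lies outside every circle $\ell^\pm$.

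Of the two intersection points of $a_p,a_p'$, exactly one lies in $O$. Call the other $z_p$. The conditions on triples put $z_p$ strictly inside $\ell^{\varepsilon_{p\ell}}$ and strictly outside $\ell^{-\varepsilon_{p\ell}}$. The disjoint circles $\ell^+,\ell^-$ are not nested, because both signs occur in column $\ell$. A line therefore strictly separates their discs, and these lines realize the signs. ∎

### 6.2. From patterns to systems

Given a pattern, introduce new elements $t_i,\alpha_i,\beta_i$ for $1\le i\le k$, and put $T=\{t_1,\dots,t_k\}$. Let $\mathcal F$ have the following members:

- (I) $|U|-4$ copies of $U$, and $|F|$ copies of each $F\in\Gamma$;
- (II) for each $i$, the sets $C_i\cup\{t_i,\alpha_i\}$, $C_i\cup\{\alpha_i,\beta_i\}$ and $C_i\cup\{\beta_i,t_i\}$;
- (III) $k-1$ copies of $T$.

**Proposition 9.** The equality $\mathcal K(\mathcal F+\{t_1\})=\mathcal K(\mathcal F)$ holds if and only if the pattern has no solution.

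*Proof.* We first describe the cones of the three groups. Matrices are extended by zeros where necessary.

Group (I) generates the closed cone $\mathcal M$ of all sums $P+D$, where $P$ is PSD on $U$ of rank at most $|U|-4$, and $D$ is a sum of PSD matrices supported on members of $\Gamma$.

Group (III) generates the singular PSD matrices on $T$. Together with $\{t_1\}$ it generates all PSD matrices on $T$, by Cholesky factorization.

For group (II), let $\mathcal A_i$ be the cone of the three pairs in $\{t_i,\alpha_i,\beta_i\}$, and let $E_i=e_{t_i}e_{t_i}^\top$. The vertex set of a directed triangle is saturated, so Lemma 3 gives $\mathcal A_i+\sigma E_i\subseteq\mathcal A_i$ for $\sigma\ge0$.

The $i$th part of group (II) has three columns, whose entries on $C_i$ are unrestricted. The matrices it generates with invertible block on $\{t_i,\alpha_i,\beta_i\}$ are therefore exactly
$$W_i(A,Z)=\begin{pmatrix}A&Z^\top\\ Z&ZA^{-1}Z^\top\end{pmatrix},\qquad A\in\mathcal A_i\text{ invertible},\quad Z\in\mathbb R^{C_i\times3}.$$
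For $\sigma\ge0$, the Sherman–Morrison formula gives
$$W_i(A+\sigma E_i,Z)=W_i(A,Z)+\sigma E_i-\lambda(\sigma)xx^\top, \tag{6}$$
where
$$x=ZA^{-1}e_{t_i}\in\mathbb R^{C_i},\qquad\lambda(\sigma)=\frac{\sigma}{1+\sigma(A^{-1})_{t_it_i}}.$$
Note that $\lambda'>0$.

**Suppose there is no solution.** By closedness, it suffices to show that $\mathcal K(\mathcal F)$ contains every matrix
$$K=M+\sum_iW_i(A_i,Z_i)+N,$$
where $M\in\mathcal M$ and $N$ is PSD on $T$. Define $x_i,\lambda_i$ as in (6), and put
$$M(\sigma)=M+\sum_i\lambda_i(\sigma_i)x_ix_i^\top,\qquad \Lambda=\{\sigma\in\mathbb R^k_{\ge0}:N-\operatorname{diag}\sigma\succeq0\}.$$
The set $\Lambda$ is compact. For $\sigma\in\Lambda$, equation (6) gives
$$K=M(\sigma)+\sum_iW_i(A_i+\sigma_iE_i,Z_i)+(N-\operatorname{diag}\sigma).$$
So it suffices to find $\sigma\in\Lambda$ with $M(\sigma)\in\mathcal M$ and $N-\operatorname{diag}\sigma$ singular.

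We use a nearest-point argument of the kind used to prove flow-invariance theorems. For $\eta>0$, choose $(M',\sigma)\in\mathcal M\times\Lambda$ minimizing
$$\|M'-M(\sigma)\|^2-\eta\sum_i\sigma_i,$$
and put $\Sigma=M'-M(\sigma)$. Comparison with $(M,0)$ shows that
$$\|\Sigma\|^2\le\eta\operatorname{tr}N. \tag{7}$$

We claim that $\Sigma$ is PSD on some $C_i$. By minimality, $\Sigma$ has nonnegative inner product with the initial velocity of any curve in $\mathcal M$ starting at $M'$. In particular, $\Sigma_{FF}\succeq0$ for $F\in\Gamma$.

Write $M'=P+D$ as above, with the rank of $P$ as small as possible. If this rank is less than $|U|-4$, we can add any $vv^\top$ with $v\in\mathbb R^U$ and remain in $\mathcal M$. Then $\Sigma\succeq0$, and the claim holds.

Otherwise the range $L$ of $P$ has codimension four in $\mathbb R^U$. The curves $(I+\theta X)P(I+\theta X)^\top+D$, for arbitrary $U\times U$ matrices $X$, show that $\Sigma P=0$. Moreover, $L\cap\mathbb R^F=0$ for each $F\in\Gamma$. Indeed, for a nonzero $v$ in this intersection, moving a suitable multiple of $vv^\top$ from $P$ to $D$ would lower the rank of $P$.

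Let $\Pi$ be the orthogonal projector onto $L^\perp$. For $\delta>0$, the matrix $\Sigma+\delta\Pi$ has rank at most four and is positive definite on every $F\in\Gamma$. If the claim failed, this matrix would be a solution for small $\delta$. This proves the claim.

For an index $i$ given by the claim, the derivative of the objective with respect to $\sigma_i$ is
$$-2\lambda_i'(\sigma_i)\,x_i^\top\Sigma x_i-\eta<0.$$
Thus $\sigma_i$ cannot be increased within $\Lambda$, so $N-\operatorname{diag}\sigma$ is singular. Let $\eta\to0$ and pass to a convergent subsequence in $\Lambda$. By (7) and closedness of $\mathcal M$, the limit has both required properties.

**Suppose $\Sigma$ is a solution.** Let $L=\ker\Sigma$, which has dimension $|U|-4$, and let $\Pi$ be the orthogonal projector onto $L^\perp$ in $\mathbb R^U$. Choose $x_i\in\mathbb R^{C_i}$ with $x_i^\top\Sigma x_i=-1$. On each triple $\{t_i,\alpha_i,\beta_i\}$, take
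$$A=\begin{pmatrix}2&1&1\\1&2&1\\1&1&2\end{pmatrix}\in\mathcal A_i,\qquad Z_i=x_ie_{t_i}^\top A.$$
Then (6) holds with $x=x_i$ and $\lambda(\sigma)=\sigma/(1+3\sigma/4)$. For $\rho>0$, the matrix
$$K_\rho=\rho(I_U-\Pi)+\sum_iW_i(A,Z_i)+I_T$$
belongs to $\mathcal K(\mathcal F+\{t_1\})$. Suppose that it belongs to $\mathcal K(\mathcal F)$ for every $\rho$, and choose a representation for each $\rho$.

Consider the summand from the $i$th part of group (II). Apart from the $(t_i,t_i)$ entry, no other member contributes to its $3\times3$ block or its $C_i\times3$ block. These blocks must therefore be $A+\sigma_iE_i$ and $Z_i$, for some real $\sigma_i$.

The functional $X\mapsto\operatorname{tr}X-2\sum_{a<b}X_{ab}$ is nonnegative on $\mathcal A_i$, since it takes the value $(q(a)-q(b))^2$ on $qq^\top$ when $q$ is supported on $\{a,b\}$. It vanishes at $A$. Hence $\sigma_i\ge0$, and the summand is $W_i(A+\sigma_iE_i,Z_i)$.

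The summand from group (III) is then $I_T-\operatorname{diag}\sigma$. It is singular and PSD, so $\max_i\sigma_i=1$. By (6), the summand $P+D$ from group (I) satisfies
$$P=\rho(I_U-\Pi)+\Xi,\qquad\text{where}\quad\Xi=\sum_i\lambda(\sigma_i)x_ix_i^\top-D.$$
Since $\Sigma$ is positive definite on the members of $\Gamma$,
$$\langle\Sigma,\Xi\rangle\le-\lambda(1)=-4/7. \tag{8}$$

On the other hand, $\langle\Pi,P\rangle\ge0$ bounds $\langle\Pi,D\rangle$ from above, independently of $\rho$. For $F\in\Gamma$ we have $L\cap\mathbb R^F=0$, so $\Pi$ is positive definite on $\mathbb R^F$. Hence $D$ and $\Xi$ stay bounded as $\rho\to\infty$.

With respect to $L\oplus L^\perp$,
$$P=\begin{pmatrix}\rho I+\Xi_{11}&\Xi_{12}\\ \Xi_{21}&\Xi_{22}\end{pmatrix}.$$
For large $\rho$, the upper left block is invertible. Since $\operatorname{rank}P\le\dim L$, it follows that
$$\Xi_{22}=\Xi_{21}(\rho I+\Xi_{11})^{-1}\Xi_{12}\longrightarrow0.$$
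But $\langle\Sigma,\Xi\rangle$ depends only on $\Xi_{22}$, so this contradicts (8). ∎

### 6.3. From systems to graphs

Let $\mathcal E=(S_1,\dots,S_m)$ be a system on $V$. Define a graph $G(\mathcal E)$ on $V\sqcup Y$, where $Y=\{y_1,\dots,y_m\}$, as follows. Vertices of $V$ have no parents, and the family of $y_j$ is $Y\cup S_j$.

**Lemma 10.** If $\mathcal E,\mathcal E'$ both have $m$ members, then $G(\mathcal E)\equiv G(\mathcal E')$ if and only if $\mathcal K(\mathcal E)=\mathcal K(\mathcal E')$.

*Proof.* Order the coordinates as $(Y,V)$. The cone of $G(\mathcal E)$ consists of the matrices $K=QQ^\top$ with
$$Q=\begin{pmatrix}Q_1&0\\Q_2&D\end{pmatrix},$$
where $Q_1$ is arbitrary, $D$ is diagonal, and column $j$ of $Q_2$ is supported on $S_j$. When $K_{YY}$ is invertible,
$$K_{VY}K_{YY}^{-1}K_{YV}=Q_2Q_2^\top.$$
Every element of $\mathcal K(\mathcal E)$ arises in this way, by taking $Q_1=I$. So the cone of the graph determines $\mathcal K(\mathcal E)$.

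Conversely, suppose $\mathcal K(\mathcal E)=\mathcal K(\mathcal E')$. Given $Q$, choose $Q_2'$ with the column supports of $\mathcal E'$ and $Q_2'Q_2'^\top=Q_2Q_2^\top$. Then $Q_2'=Q_2O$ for an orthogonal matrix $O$. Replacing $(Q_1,Q_2)$ by $(Q_1O,Q_2O)$ represents the same $K$ for $G(\mathcal E')$. The reverse inclusion is symmetric. ∎

*Proof of Theorem C.* Given a sign matrix, construct the pattern of Lemma 8 and the system $\mathcal F$ of Proposition 9. Let $\mathcal E$ be $\mathcal F$ with one empty member appended, and let $\mathcal E'=\mathcal F+\{t_1\}$. The graphs $G(\mathcal E)$ and $G(\mathcal E')$ are constructed in polynomial time and differ only in the edge $t_1\to y_m$. By Lemma 8, Proposition 9 and Lemma 10, they are covariance equivalent exactly when the sign matrix is not realizable. ∎

Both Example 4 and this reduction use 2-cycles. We do not know whether $R_G=R_H$ characterizes covariance equivalence when neither graph has a 2-cycle.
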